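# How tight is Whittle's relaxation? Sharp rates and second-order optimal policies for average-reward restless bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider N identical Markov arms under per-step budgets. Let Δ_N be the amount by which Whittle's relaxation overestimates the optimal average reward per arm. For communicating, aperiodic arms we determine the order of Δ_N, down to the rounding level 1/N, whenever the relaxed optimum is unique or all transition probabilities are positive. The exponents in (0,1] that occur are exactly 1/2 and the rationals in (1/2,1] with odd denominator. For almost every instance we also prove Δ_N = κ/√N + O(1/N), and we obtain a policy within O(1/N) of the true optimum from one convex control problem that does not depend on N. Neither non-degeneracy nor local stability is assumed.

## 1. The problem and previous work

An arm has a finite state set S, a finite action set, a kernel P(·|s,a) and a reward r(s,a). Given their actions, N copies move independently. They are coupled in one of two ways.

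- **Restless bandit (RB).** The actions are 0 and 1. Exactly αN arms take action 1 at each step, where 0<α<1 and αN is an integer.
- **Weakly coupled MDP (WC).** For each of finitely many resources i, the costs c_i(s,a) of the arms sum to at most b_iN at each step. Here c_i≥0, c_i(s,0)=0 and b_i>0.

Let $R_N^\pi$ be the liminf expected average reward per arm of a policy π, and let $R_N=\sup_\pi R_N^\pi$. Whittle's relaxation [1] imposes the budgets only on average. Write $R^{\rm rel}$ for its value and $\Delta_N=R^{\rm rel}-R_N$. We assume throughout:

**(A1)** Under uniformly random actions, a single arm is irreducible and aperiodic.

The usual aperiodic-unichain assumption implies (A1) once states unreachable from the recurrent class are deleted.

**Known results.**

- Weber and Weiss [2] proved asymptotic optimality under a global attractor assumption. Yan [4] and Goldsztajn and Avrachenkov [5] obtained Δ_N=o(1) under conditions like (A1).
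- Hong, Xie, Chen and Wang [6] proved an $O(N^{-1/2})$ gap for aperiodic-unichain RBs. Zhang, Hong and Wang [7] extended this to WC. See also Gast and Narasimha [8].
- For non-degenerate RBs, Gast, Gaujal and Yan [9] proved an exponentially small gap under a uniform global attractor assumption. Hong et al. [10] weakened that assumption to local stability. They also proved $\Delta_N=\Omega(N^{-1/2})$ for a class of locally unstable RBs.
- Hong, Zhang, Xie, Chen and Wang [11] recently proved an O(1/N) gap for WC, again under non-degeneracy and local stability.
- For a fixed finite horizon and a unique relaxed optimum, Yan, Wang and Ying [12] obtained an Õ(1/N) gap for degenerate RBs by Gaussian approximation. As [11] points out, such bounds do not directly give average-reward guarantees.

Thus these average-reward guarantees beat $N^{-1/2}$ only under non-degeneracy and local stability, and the latter fails on an open set of instances [8]. Two questions remained. What is the true order of Δ_N? When it is $N^{-1/2}$, can the optimum be approached faster without solving the N-arm problem? We answer both under the hypotheses stated below.

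**Method.** Our approach resembles an idea of Fu, Moran and Taylor [3]. They combine Whittle's relaxation with small capacity reservations that insulate one part of the system from the rest. Convergence to the relaxed solution is then enforced rather than assumed. We use a reserve with its own share of the budgets, built as in [4,5], and quantify its price: it absorbs an error e at total cost O(|e|). The question then becomes which fluctuations to hand to the reserve, and when. The Gaussian correction is inspired by [12], and the use of a storage function by [8].

## 2. Results

### The relaxation

We write |·| for the ℓ¹ norm. Constants C,c>0 and θ∈(0,1) do not depend on N and may change between lines. We take N large. All bounds are uniform in the initial state.

A decision vector z has one coordinate for each pair (s,a). In WC it also has one slack coordinate per resource. Define
$$(Mz)_s=\sum_a z_{s,a},\qquad Qz=\sum_{s,a}z_{s,a}P(\cdot|s,a).$$
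Let Az be resource use plus slack. In RB, $Az=\sum_s z_{s,1}$ and b=α. Then
$$R^{\rm rel}=\max\{r\cdot z:\ z\ge0,\ Mz=Qz,\ Az=b,\ \mathbf 1^\top Mz=1\}.$$

Take a strictly complementary primal–dual pair. This gives an optimum z\* with support F, and reduced costs ℓ≥0 that vanish exactly on F. Put x\*=Mz\* and let S\* be its support.

In the N-arm system, the state counts X_t and decision counts Z_t satisfy
$$MZ_t=X_t,\qquad AZ_t=Nb,\qquad X_{t+1}=QZ_t+\zeta_t .$$
Given the history $\mathcal F_t$, which includes Z_t, the noise ζ_t is a sum of N independent bounded centered vectors.

Duality gives $r\cdot Z_t=NR^{\rm rel}-\ell\cdot Z_t+g\cdot(MZ_t-QZ_t)$ for a fixed vector g. The last term telescopes in expectation, so
$$N(R^{\rm rel}-R_N^\pi)=\limsup_{n\to\infty}\frac1n\sum_{t<n}\mathbb E\,\ell\cdot Z_t. \tag{1}$$

For j=(s,a), let Γ_j be the covariance of the indicator vector of the next state. For slack coordinates put Γ_j=0. Define $\Gamma(z)=\sum_j z_j\Gamma_j$. The **noise space** is W = range Γ(z\*).

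### The exponent

Let H be the space of zero-sum vectors in $\mathbb R^S$, and let H₀ consist of those supported on S\*. Write $u^\perp$ for the restriction of u to coordinates outside F. Define
$$U=\{u:Au=0,\ \mathbf 1^\top Mu=0\},\qquad U_0=\{u\in U:u^\perp=0\},$$
$$\mathcal T=\{u\in U:u^\perp\ge0\},\qquad \mathcal X=\{x\in H:x_s\ge0\text{ for }s\notin S^*\}.$$
Both M and Q map $\mathcal T$ into $\mathcal X$ and U₀ into H₀. Also W⊂H₀, and $|u^\perp|\le C\,\ell\cdot u$ on $\mathcal T$.

Let V be the space of deviations that can be carried forever at zero cost. That is, x∈V if there are u_t∈U₀ with Mu₀=x and $Mu_{t+1}=Qu_t$ for all t≥0. The spaces
$$V_0=H,\qquad V_{n+1}=M(U_0\cap Q^{-1}V_n)$$
decrease and stabilize, so $V=V_{|S|}$.

Put $U_V=U_0\cap Q^{-1}V$. Choose a linear map $K:V\to U_V$ with MK=I, and set
$$\Phi=QK:V\to V.$$
Changing K adds to Φ an arbitrary linear map into $B=Q(U_V\cap\ker M)$. By the pole-assignment theorem [13], we can make Φ nilpotent on the smallest invariant subspace containing B. We fix such a K.

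In an RB with exactly one state that uses both actions under z\*, the map M:U₀→H₀ is bijective. Then V=H₀, and Φ is the local stability matrix of [10] restricted to H₀.

Fix a complex Jordan decomposition of Φ. On a block of size k with eigenvalue λ≠0, use coordinates in which Φ is
$$\Phi_\lambda=\lambda(I+J),\qquad (Jx)_i=x_{i+1}\ \ (i<k),\qquad (Jx)_k=0.$$
If W⊂V, the **depth** m of the block is the largest i whose coordinate does not vanish identically on W. If there is no such i, put m=0. Define γ as follows.

- If W⊄V, or if some block with |λ|>1 has positive depth, put γ=1/2.
- Otherwise put
$$\gamma=\min\Big\{\frac{k}{2m-1}:\ \text{blocks with }|\lambda|=1\text{ and }m\ge1\Big\},\qquad \min\emptyset=\infty .$$

Our lower bound uses the following condition. It holds if the relaxed optimum is unique, and also if P>0.

**(A2)** Γ(z) has range W for every relaxed optimum z.

**Theorem 1.** We have $\Delta_N=O(N^{-\min(\gamma,1)})$. If (A2) holds and γ<∞, then $\Delta_N=\Omega(N^{-\gamma})$. In particular, under (A2),
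$$\Delta_N=\Theta(N^{-\gamma})\qquad\text{whenever }\gamma\le1 .$$

For example, take an RB with P>0 and a unique optimum. Then W=H, and at most one state uses both actions. If none does, then V≠H and γ=1/2. Otherwise:

| Spectral radius of Φ | Δ_N |
|---|---|
| <1 | exponentially small, by [10] |
| =1, largest Jordan block on the unit circle of size k | $\Theta(N^{-k/(2k-1)})$ |
| >1 | $\Theta(N^{-1/2})$ |

**Theorem 2.** The values γ≤1 that occur are exactly 1/2 and the rationals in (1/2,1] with odd denominator. Each of the latter occurs for an RB with a unique, non-degenerate relaxed optimum whose single-arm policy is irreducible and aperiodic.

We know of no earlier instance with an order strictly between 1/N and $N^{-1/2}$.

### Beyond the relaxation

The **Gaussian problem** has states $x_t\in\mathcal X$, controls $u_t\in\mathcal T$ with Mu_t=x_t, stage cost ℓ·u_t, and dynamics
$$x_{t+1}=Qu_t+\xi_t,\qquad \xi_t\ \text{i.i.d. }\mathcal N(0,\Gamma(z^*)).$$
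Let κ be its least long-run average expected cost among nonanticipating controls with $\sup_t\mathbb E|x_t|<\infty$. We use two conditions.

**(A3)** There is no nonzero $u\in U_0\otimes\mathbb C$ with Qu=λMu and |λ|=1.

**(A4)** Every Γ_j has range contained in W.

The case λ=1 of (A3) says that the relaxed optimum is unique. Condition (A3) allows both degeneracy and instability. Condition (A4) holds if P>0.

**Theorem 3.** Assume (A3). Put $\eta_N=1/N$ if (A4) holds, and $\eta_N=N^{-3/4}$ otherwise.

(a) The optimal reward satisfies
$$R_N=R^{\rm rel}-\frac{\kappa}{\sqrt N}+O(\eta_N).$$
Moreover, κ>0 if and only if γ=1/2.

(b) There is a convex Lipschitz function h on $\mathcal X$, independent of N, such that
$$\kappa+h(x)=\min_{u\in\mathcal T,\ Mu=x}\{\ell\cdot u+\bar h(Qu)\},\qquad \bar h(y)=\mathbb E\,h(y+\xi). \tag{2}$$
Let u(x) be a minimizer. Let π play a rounding of
$$Nz^*+\sqrt N\,u\big((X_t-Nx^*)/\sqrt N\big),$$
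except during a recovery routine of bounded length, run initially and after rare shocks (Section 3). Then $R_N-R_N^\pi=O(\eta_N)$.

(c) Let d be the codimension in H of the stable subspace of Φ. For small ε>0, one can replace $\bar h$ by a maximum of $O(\varepsilon^{-d})$ affine functions, independent of N. Each step then solves a finite linear program, and
$$R_N-R_N^\pi=O(\varepsilon/\sqrt N+\eta_N).$$

For an RB as in the table that satisfies (A3), d is just the number of unstable eigenvalues.

**Corollary 4.** Fix the states, actions and costs. For Lebesgue-almost every (P,r) and every budget, Theorem 3 holds with $\eta_N=1/N$.

**Scope.** Constants depend on the instance. We do not classify rates below 1/N, and we make no claim about the time needed to precompute h.

## 3. The reserve

We use three elementary facts.

*Rounding.* Suppose z≥0, Az=Nb, and Mz=X is an integer state. Then an admissible integer decision at X lies within distance C of z. In WC, round the nonzero actions down and give the remaining arms action 0. In RB, round the active counts while preserving their sum.

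*Feasibility.* There is c₀>0 such that Nz\*+u≥0 whenever $u\in\mathcal T$ and |u|≤c₀N.

*Hoffman's bound* [14]. A nonempty polyhedron with a fixed constraint matrix is Lipschitz in its right-hand side, in Hausdorff distance.

Split $\zeta_t=\zeta_t^F+\zeta_t'$ according to whether an arm's state–action pair lies in F. Then $\zeta_t^F\in W$. A **shock** is a step with
$$|\zeta_t^F|+|\zeta'_t|>\sqrt N\log N.$$
By Hoeffding's inequality, its conditional probability is at most $N^{-10}$.

A **trajectory** with disturbances w_t∈H₀ is a sequence $u_t\in\mathcal T$ with $Mu_{t+1}=Qu_t+w_t$. It starts at Mu₀.

**Lemma 5.**

(i) For each probability vector x there are z_t≥0 with Az_t=b, Mz₀=x, $Mz_{t+1}=Qz_t$ and $|z_t-z^*|\le C\theta^t|x-x^*|$. Every $e\in\mathcal X$ starts an undisturbed trajectory with $\sum_t|u_t|\le C|e|$.

(ii) Given a trajectory (u_t) from x and a point $x'\in\mathcal X$, one can causally construct a trajectory (u′_t) from x′, with the same disturbances, such that $\sum_t|u_t'-u_t|\le C|x'-x|$.

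(iii) There are a Lipschitz function φ on $\mathcal X$ and controls $v(e)\in\mathcal T$ with Mv(e)=e such that
$$|e|\le|v(e)|\le\varphi(e)\le C|e|,\qquad \varphi(Qv(e))\le\theta\varphi(e).$$

(iv) For each ε>0 there is a **recovery routine** of length independent of N. From any state it reaches |X−Nx\*|≤εN, unless a shock occurs.

*Proof.* Choose a state-independent action distribution of full support that respects the budgets in every state. In RB use (1−α,α). In WC put most of the mass on action 0. Let z°(x) be the resulting decision at distribution x, and let P° be its kernel. By (A1), all entries of some power $(P^\circ)^T$ are at least some η>0.

(i) Write x=(1−δ)x\*+δx′, where x′ is a probability vector and δ≥0 is minimal. Then δ≤C|x−x\*|. For t<T use
$$z_t=(1-\delta)z^*+\delta\, z^\circ\big(x'(P^\circ)^t\big).$$
The fraction δ is the reserve, and it uses its own share of each budget. Since $x'(P^\circ)^T\ge\eta x^*$, after T steps the minimal δ is at most (1−η) times its previous value. Repeating proves the first claim.

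For the second claim, apply the first to x\*+εe with ε small, and take u_t=(z_t−z\*)/ε.

(ii) Put D=|x′−x|. For t<T, starting from x′, use the admissible control u″_t nearest to u_t. By Hoffman's bound, these controls and the resulting states up to time T differ from the original ones by at most C₁D. Put
$$u_t'=u_t''+\frac{C_1D}{\eta}\Big(z^\circ\big(x^*(P^\circ)^t\big)-z^*\Big),\qquad t<T.$$
The added term is an undisturbed trajectory from 0. Its state at time T is at least C₁D in every coordinate outside S\*. Hence the state difference at time T lies in $\mathcal X$ and has norm at most CD. From then on, add to (u_t) the trajectory that (i) provides for this difference.

(iii) Let φ(e) be the infimum of Σ|u_t| over undisturbed trajectories from e. Then φ(0)=0, and φ is Lipschitz by (ii). Also
$$\varphi(e)=\min\{|u|+\varphi(Qu):u\in\mathcal T,\ Mu=e\}.$$
Let v(e) be a minimizer. The claims follow from |Mu|≤|u| and φ(Qv(e))=φ(e)−|v(e)|.

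(iv) Take the sequence in (i) from X₀/N, for a fixed time long enough to come within ε/2 of x\*. At each step, round the feasible decision nearest to Nz_t. By Hoffman's bound, the state error at time t+1 is at most C times the error at time t, plus C+|ζ_t|. Without shocks the final error is O(√N log N). ∎

## 4. The upper bound in Theorem 1

### Reduction to transfers

Work in epochs of N² steps. Start each epoch with the recovery routine, using a small constant ε. Then follow the rule below. If a shock occurs, act arbitrarily for the rest of the epoch. Since ℓ·Z_t≤CN, recovery and shocks contribute o(1) to (1).

The rule maintains a decomposition
$$X_t-Nx^*=p_t+e_t,\qquad p_t\in V,\quad p_0=0,$$
where time is counted from the end of recovery. Since V⊂H₀, we have $e_t\in\mathcal X$. Play a rounding of
$$Nz^*+Kp_t+v(e_t).$$
After observing the transition, set
$$p_{t+1}=\Phi p_t+\zeta_t^F-d_t.$$
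Here d_t is a **transfer** to the reserve, chosen so that $p_{t+1}\in V$. Then $e_{t+1}=Qv(e_t)+d_t+\zeta'_t+O(1)$, so
$$\varphi(e_{t+1})\le\theta\varphi(e_t)+C(|d_t|+|\zeta_t'|+1). \tag{3}$$

Suppose that, before the first shock,
$$|p_t|+|d_t|\le\varepsilon N. \tag{4}$$
Then (3) gives $|Kp_t+v(e_t)|\le C\varepsilon N$, with C independent of ε. So the rule is feasible when ε is small.

The cost ℓ·Z_t and the number of arms acting outside F are both at most C(φ(e_t)+1). Thus
$$\mathbb E[\,|\zeta'_t|\mid\mathcal F_t]\le C\sqrt{\varphi(e_t)+1}.$$
This term is absorbed in (3) by slightly increasing θ and enlarging C. Summing (3) up to the first shock and using (1), we obtain
$$N\Delta_N\le C\Big(1+N^{-2}\,\mathbb E\sum_t|d_t|\Big). \tag{5}$$
The sum covers one epoch before its first shock, and we take the worst starting state.

If γ=1/2, choose $d_t=\zeta_t^F$. Then p_t=0, (4) holds, and (5) gives NΔ_N≤C√N.

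Now suppose γ>1/2, so W⊂V. We choose transfers separately in each complex Jordan block, add them, and take real parts. Blocks with |λ|<1 need no transfers and remain of size O(√N log N). Blocks of depth zero remain zero.

It remains to treat a block with |λ|=1, size k and depth m≥1. Multiplying its state at time t by $\lambda^{-t}$ reduces the dynamics to I+J. The rotated noise is still a martingale difference, supported on coordinates 1,…,m.

### Cycles

For a small constant a>0, put
$$\tau=\lfloor(aN)^{1/(2m-1)}\rfloor,\qquad \rho=\sqrt{N\tau}.$$
Then $\rho\tau^{m-1}\le\sqrt a\,N$.

Divide time into cycles. A cycle ends when its accumulated block noise first has norm greater than ρ, or after τ steps, whichever comes first. Before a shock, all partial sums within a cycle have norm at most 2ρ.

For the following probability estimates, continue the construction with zero noise after the first shock or the end of the epoch. Let σ be a cycle's length. Conditionally on the past at the start of that cycle, the maximal Azuma inequality gives
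$$\mathbb P(\sigma\le s)\le Ce^{-c\rho^2/(Ns)}=Ce^{-c\tau/s}\qquad(s\le\tau).$$
Consequently, with the same conditioning,
$$\mathbb E\sigma\ge c\tau,\qquad \mathbb E\sigma^{m-k}\le C\tau^{m-k}. \tag{6}$$
In particular, the expected number of cycles begun in an epoch is at most CN²/τ.

Each cycle generates a **packet** y, defined by y₀=0 and $y_{s+1}=(I+J)y_s+w_s$, where w_s is that cycle's noise. Use the norm
$$\|x\|_\sigma=\max_i\sigma^{i-m}|x_i|.$$
In this norm $\|J\|_\sigma\le1/\sigma$, so $\|(I+J)^n\|_\sigma\le e^{n/\sigma}$ for n≥0. Writing $\Sigma_s=\sum_{i<s}w_i$, we have
$$y_s=\Sigma_s+\sum_{i<s}(I+J)^{s-1-i}J\Sigma_i.$$
Hence $\|y_s\|_\sigma\le C\rho$ for s≤σ, before a shock.

If m=1, transfer the whole packet when its cycle ends. The block state and the transfers are then at most 2ρ≤2√a·N. The contribution to (5) is O(ρ/τ)=O(1), as required.

### Cancelling a packet when m≥2

Let $\mathbf e_1,\dots,\mathbf e_k$ be the block's basis, and put $Y=(I+J)^{-\sigma}-I$. Then $Y^k=0$ and
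$$J=\sum_{j=1}^{k-1}\binom{-1/\sigma}{j}Y^j,\qquad \Big|\binom{-1/\sigma}{j}\Big|\le\frac1\sigma .$$
Thus $J^{k-i}$ is a polynomial of degree less than k in $(I+J)^{-\sigma}$, with coefficients $O(\sigma^{i-k})$. Since $\mathbf e_i=J^{k-i}\mathbf e_k$, we can write
$$y_\sigma=\sum_{j=0}^{k-1}g_j(I+J)^{-j\sigma}\mathbf e_k,\qquad |g_j|\le C\rho\,\sigma^{m-k}. \tag{7}$$

After its cycle ends, let the packet evolve under I+J. Transfer $g_j\mathbf e_k$ exactly jσ steps after the end of the cycle, for j=0,…,k−1. By (7), the packet is zero after the last transfer.

Throughout its life, the packet and each of its transfers have $\|\cdot\|_\sigma$-norm at most Cρ. Their ordinary norms are therefore at most
$$C\rho\,\sigma^{m-1}\le C\rho\,\tau^{m-2}\sigma.$$
The block state is the sum of the live packets. Packets live at time t come from disjoint cycles contained in [t−kτ, t+τ]. Their cycle lengths therefore sum to at most (k+1)τ. So the block state and the total transfer at time t are at most $C\rho\tau^{m-1}\le C\sqrt a\,N$, with C independent of a. Choosing a small gives (4).

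By (6) and (7), this block contributes to (5) at most
$$C\rho\,\tau^{m-k-1}\le CN/\tau^k\le CN^{1-k/(2m-1)}.$$
Summing over the blocks proves the upper bound. ∎

## 5. The lower bound in Theorem 1

The N-arm system is a finite MDP. Take an optimal stationary policy and start it in its Cesàro limit distribution. The process is then stationary. Put
$$u_t=Z_t-Nz^*,\qquad x_t=Mu_t,\qquad G=\mathbb E\,\ell\cdot u_t=N\Delta_N.$$
Then |x_t|≤2N and $\mathbb E|\zeta'_t|\le2\,\mathbb E|u_t^\perp|\le CG$.

**The noise cannot be suppressed.** The vector $\bar z=\mathbb EZ_t/N$ is feasible for the relaxation. By Section 4, its distance from the optimal face tends to zero. By (A2) and compactness, $\sum_{j\in F}\bar z_j\Gamma_j$ is uniformly positive definite on W.

Let f_s be finitely many deterministic complex-valued linear functionals on W. Put
$$Y=\sum_s f_s(\zeta_s^F),\qquad \nu=N\sum_s\|f_s\|^2.$$
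Orthogonality gives $\mathbb E|Y|^2\ge c\nu$. Azuma's inequality, applied arm by arm, gives $\mathbb E|Y|^4\le C\nu^2$. By Hölder's inequality,
$$\mathbb E|Y|\ge c\sqrt\nu. \tag{8}$$

**Departures from the linear dynamics have a cost.** Consider a block with |λ|≥1, if there is one. Extend its coordinate map linearly to $\Pi:H\to\mathbb C^k$. A power of Φ annihilates B, so ΠB=0. For $u\in U_V$ we have Qu−ΦMu∈B, and therefore $\Pi Qu=\Phi_\lambda\Pi Mu$.

Put n=|S|. Consider the finite-dimensional space of sequences $(\bar u_0,\dots,\bar u_n)\in U^{n+1}$ with $M\bar u_{i+1}=Q\bar u_i$. If every $\bar u_i^\perp$ vanishes, then $\bar u_0\in U_V$. In finite dimensions, a seminorm that vanishes on the kernel of another is bounded by a multiple of it. Hence each of
$$\operatorname{dist}(M\bar u_0,V),\qquad |\Pi Q\bar u_0-\Phi_\lambda\Pi M\bar u_0|$$
is at most $C\sum_i|\bar u_i^\perp|$.

Apply this to $\bar u_i=\mathbb E[u_{t+i}\mid\mathcal F_t]$. With p_t=Πx_t, we obtain
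$$\mathbb E\operatorname{dist}(x_t,V)\le CG, \tag{9}$$
$$p_{t+1}=\Phi_\lambda p_t+\Pi\zeta_t^F+d_t,\qquad \mathbb E|d_t|\le CG. \tag{10}$$
Here d_t includes Πζ′_t.

**The case γ=1/2.** We find a linear functional f, not identically zero on W, with $\mathbb E|f(x_t)|\le CG$.

If W⊄V, choose f vanishing on V and use (9). Otherwise take a block with |λ|>1 and positive depth. Since p_t is bounded, (10) gives
$$p_t=-\sum_{i\ge0}\Phi_\lambda^{-i-1}\big(\Pi\zeta^F_{t+i}+d_{t+i}\big).$$
Conditioning on $\mathcal F_t$ removes the noise terms, so $\mathbb E|p_t|\le CG$. A suitable coordinate of Π serves as f.

In both cases $f(\zeta_t)=f(x_{t+1})-\mathbb E[f(x_{t+1})\mid\mathcal F_t]$. Hence $\mathbb E|f(\zeta_t^F)|\le CG$, and (8) gives G≥c√N.

**The case 1/2<γ<∞.** Take a block attaining γ. For a large integer τ, let Y and Y′ be the first coordinates of
$$\sum_{s<\tau}\Phi_\lambda^{\tau-1-s}\Pi\zeta_s^F
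\qquad\text{and}\qquad
p_\tau-\sum_{s<\tau}\Phi_\lambda^{\tau-1-s}d_s,$$
respectively. By (10), $Y=Y'-\mathbb E[Y'\mid\mathcal F_0]$. Since $\|\Phi_\lambda^i\|\le C\tau^{k-1}$ for 0≤i≤τ,
$$\mathbb E|Y|\le C(N+\tau^kG).$$

For w∈W,
$$(\Phi_\lambda^i\Pi w)_1=\lambda^i\sum_{j\le m}\binom{i}{j-1}(\Pi w)_j.$$
By the definition of depth, this functional has norm at least $ci^{m-1}$ for large i. Thus (8) gives
$$c\sqrt N\,\tau^{m-1/2}\le C(N+\tau^kG).$$
Take $\tau=\lceil(aN)^{1/(2m-1)}\rceil$ with a a sufficiently large constant. Then $G\ge cN/\tau^k\ge cN^{1-\gamma}$. ∎

## 6. Proof of Theorem 2

Since m≤k, no values other than those listed are possible. The value 1/2 occurs in the degenerate case described after Theorem 1. Every other listed value is k/(2m−1) with 1≤m≤k≤2m−1. Fix such k and m.

Choose odd primes n₁,…,n_k with $n_i>1+\sum_{j<i}n_j$. Put
$$f(y)=(1+y/2)\prod_{i\le m}(1+y^{n_i}),\qquad q(y)=\prod_{m<i\le k}(1+y^{n_i}),\qquad p=fq.$$
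Let n=deg p. The zeros of p are −2, the point −1 with multiplicity k, and simple zeros on the unit circle.

The coefficients of f lie in {0,1/2,1}. Let χ be a random polynomial with independent Bernoulli coefficients and mean f. Then ω=χq has coefficients in {0,1}, constant term 1 and mean p.

**The bandit.** The states are a hub o and the pairs (ω,j), where ω is a possible value and 1≤j≤n.

- At the hub, action 0 stays there. Action 1 draws ω and moves to (ω,1). Both earn 0.
- From (ω,j), either action moves to (ω,j+1), or to the hub if j=n. Action ω_j earns 0, and the other action earns −1.

Set α=p(1)/(n+2), a rational number in (0,1).

A relaxed solution of reward 0 must take action ω_j at (ω,j). The budget then forces the active mass at the hub to be 1/(n+2). Flow balance determines all remaining masses, and the passive mass at the hub is also 1/(n+2).

So the optimum is unique, all states have positive mass, and only the hub uses both actions. Its single-arm policy is irreducible and has a self-loop. Thus (A1) and (A2) hold, and V=H.

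**Block sizes.** Along $x_{t+1}=\Phi x_t$, let $\nu_t=(Kx_t)_{o,1}$. The budget equation gives
$$\nu_t=-\sum_{\omega,j}\omega_j\,x_t(\omega,j).$$
After n steps,
$$x_t(\omega,j)=\mathbb P(\omega)\,\nu_{t-j},\qquad \sum_{j=0}^np_j\nu_{t-j}=0.$$
Apart from a nilpotent part, Φ is therefore the companion matrix of this recurrence. Its nonzero eigenvalues are the reciprocals of the zeros of p, with one block for each. The block at −1 has size k. All other blocks on the unit circle have size 1, and no eigenvalue lies outside the circle.

**Depth.** The space W is spanned by the differences $\delta_{(\omega,1)}-\delta_{(\omega',1)}$ of point masses. Starting from such a vector at time 1, the budget equations give
$$\sum_{t\ge1}\nu_ty^t=-\frac{\omega(y)-\omega'(y)}{p(y)}=-\frac{\chi(y)-\chi'(y)}{f(y)}.$$
The pole at −1 has order at most m, with equality when χ−χ′=y. For large t the sequence ν determines x_t, so the block at −1 has depth m. Hence γ=k/(2m−1). ∎

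## 7. Proof of Theorem 3

Assume (A3). The cost ℓ·u vanishes on U₀, so it does not by itself control the state. The next lemma repairs this.

**Lemma 6 (storage function).** There are δ>0 and a 1-Lipschitz function ψ on H, with ψ(0)=0, such that
$$\ell\cdot u+\psi(Qu)-\psi(Mu)\ge\delta|u|\qquad(u\in\mathcal T). \tag{11}$$

*Proof.* By (A3), the map $L(y):u\mapsto(u^\perp,Mu-yQu)$ is injective on $U\otimes\mathbb C$ whenever |y|=1. Its left inverse $(L^*L)^{-1}L^*$ is smooth on the circle, so its Fourier coefficients are absolutely summable. By the convolution inequality, there is δ>0 such that every finitely supported sequence $(u_t)_{t\in\mathbb Z}$ in $\mathcal T$ satisfies
$$\delta\sum_t|u_t|\le\sum_t\big(\ell\cdot u_t+|Mu_t-Qu_{t-1}|\big).$$

Define
$$\psi(x)=\inf\Big\{|Mu_0-x|+\sum_{t\ge0}\big(\ell\cdot u_t-\delta|u_t|+|Mu_{t+1}-Qu_t|\big)\Big\},$$
over finitely supported sequences $(u_t)_{t\ge0}$ in $\mathcal T$. The preceding inequality gives ψ(0)=0. Hence ψ is finite and 1-Lipschitz. Prepending u to a sequence gives (11). ∎

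**Lemma 7.** Equation (2), with some constant κ′ in place of κ, has a convex Lipschitz solution h≥ψ−C. This solution is invariant under translation by the stable subspace of Φ.

*Proof.* For 0<β<1, define in the Gaussian problem
$$\mathcal V_\beta(x)=\inf\mathbb E\sum_{t\ge0}\beta^t\big(\ell\cdot u_t+(1-\beta)|x_{t+1}|\big),\qquad x_0=x.$$
Averaging controls shows that $\mathcal V_\beta$ is convex. By Lemma 5(ii), it is Lipschitz uniformly in β. The control v of Lemma 5(iii) gives $(1-\beta)\mathcal V_\beta(0)\le C$. Dynamic programming for nonnegative costs [15, Chapter 9] gives
$$\mathcal V_\beta(x)=\inf_{u\in\mathcal T,\ Mu=x}\Big\{\ell\cdot u+\mathbb E\big[(1-\beta)|Qu+\xi|+\beta\mathcal V_\beta(Qu+\xi)\big]\Big\}. \tag{12}$$

By (11) and ψ≤|·|, the stage cost is at least $\psi(x_t)-\beta\psi(x_{t+1})-|\xi_t|$. For a control of finite cost, $\beta^t\mathbb E|x_t|\to0$. Telescoping therefore shows that
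$$\mu_\beta:=\inf_{\mathcal X}(\mathcal V_\beta-\psi)>-\infty.$$

Substitute $\mathcal V_\beta\ge\psi+\mu_\beta$ into (12). Using (11) and $(1-\beta)\mu_\beta\le C$, we obtain
$$\mathcal V_\beta(x)-\psi(x)\ge\mu_\beta+\delta|x|-C.$$
So the infimum defining μ_β can be restricted to a ball independent of β. By Lipschitz continuity, $\mu_\beta\ge\mathcal V_\beta(0)-C$. Therefore
$$h_\beta:=\mathcal V_\beta-\mathcal V_\beta(0)\ge\psi-C.$$

By Arzelà–Ascoli, there is a sequence β→1 along which $h_\beta\to h$ locally uniformly and $(1-\beta)\mathcal V_\beta(0)\to\kappa'$. Subtract $\beta\mathcal V_\beta(0)$ from (12). The expression being minimized is then at least ψ(x)+δ|u|−C. For fixed x, we may thus restrict u to a compact set independent of β and pass to the limit.

Finally, let e lie in the stable subspace. Adding $K\Phi^te$ to a control shows that $|\mathcal V_\beta(x+e)-\mathcal V_\beta(x)|\le C(1-\beta)|e|$. Hence h(x+e)=h(x). ∎

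### Greedy controls are stable

Define the excess
$$D(u)=\ell\cdot u+\bar h(Qu)-h(Mu)-\kappa'.$$
It is nonnegative and Lipschitz on $\mathcal T$. Call u **ε-greedy** if D(u)≤ε(1+|u|). Let Λ=h−ψ+C, with C chosen so that Λ≥0.

If u is ε-greedy, ε≤δ/2 and x=Mu, then (11) gives
$$\Lambda(Qu)+\tfrac\delta2|u|\le\Lambda(x)+C.$$
Since Λ(x)≤C(1+|x|) and |x|≤|u|, it follows that
$$|x|\le|u|\le C(1+\Lambda(x)),\qquad \Lambda(Qu)\le\theta\Lambda(x)+C. \tag{13}$$

In the Gaussian problem, exact minimizers therefore keep $\mathbb E|x_t|$ bounded. Telescoping h shows that they have average cost κ′, and that no control with bounded $\mathbb E|x_t|$ does better. Thus κ′=κ.

### Comparison with the N-arm system

For an arbitrary policy, put
$$u_t=\frac{Z_t-Nz^*}{\sqrt N},\qquad x_t=Mu_t,\qquad \epsilon_N=\sqrt N\,\eta_N.$$
We claim that
$$\big|\mathbb E[h(x_{t+1})\mid\mathcal F_t]-\bar h(Qu_t)\big|\le C\epsilon_N(1+|u_t|). \tag{14}$$

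We use a theorem of Bonis [16, Theorem 1]. For n i.i.d. centered vectors with identity covariance and finite fourth moment, their sum divided by √n is within $O(n^{-1/2})$ of the standard Gaussian in 2-Wasserstein distance.

Apply this on the range of each Γ_j, to the arms using pair j. It shows that the conditional law of ζ_t/√N is within C/√N of $\mathcal N(0,\Gamma')$, where Γ′=Γ(Z_t/N).

Write Γ=Γ(z\*). Then ‖Γ′−Γ‖≤C|u_t|/√N. The two Gaussian laws are within $C\|\Gamma'^{1/2}-\Gamma^{1/2}\|$ of each other. For positive semidefinite matrices,
$$\|\Gamma'^{1/2}-\Gamma^{1/2}\|\le\|\Gamma'-\Gamma\|^{1/2}.$$
Under (A4), both matrices are supported on W, where Γ is positive definite. The right side can then be replaced by C‖Γ′−Γ‖. Since h is Lipschitz, (14) follows in both cases.

Let $\langle\cdot\rangle_n$ denote the average of expectations over t<n, and put $c_n=\langle\ell\cdot u_t\rangle_n$. For fixed N the states are bounded. Telescoping (11) and using $\mathbb E|\zeta_t|\le C\sqrt N$ gives
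$$\langle|u_t|\rangle_n\le C(1+c_n)+o(1)\qquad(n\to\infty).$$
Telescoping h in (14) now gives
$$\big|c_n-\kappa-\langle D(u_t)\rangle_n\big|\le C\epsilon_N(1+c_n)+o(1). \tag{15}$$
Since D≥0, every policy has $\liminf c_n\ge\kappa-C\epsilon_N$. By (1),
$$R_N\le R^{\rm rel}-\kappa/\sqrt N+C\eta_N. \tag{16}$$

### The policy

Let u(x) be any ε-greedy rule with Mu(x)=x, where ε≥0 is small. Run the recovery routine with a small fixed accuracy ε₁, initially and afresh after every shock. At all other times play a rounding of $Nz^*+\sqrt N\,u(x_t)$.

When recovery ends, |x_t|≤ε₁√N. Until the next shock, (13) gives
$$\Lambda(x_{t+1})\le\theta\Lambda(x_t)+C\log N.$$
Hence $|u(x_t)|\le C\varepsilon_1\sqrt N+C\log N$. So the policy is feasible when ε₁ is small.

After a bounded initial period, the probability of being in recovery at any given time is at most $CN^{-10}$. During recovery, D(u_t)≤C√N. At other times, rounding adds at most C/√N to D. Therefore
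$$\langle D(u_t)\rangle_n\le C\varepsilon(1+c_n)+C/\sqrt N+o(1).$$
For ε small and N large, (15) yields $\limsup c_n\le\kappa+C(\varepsilon+\epsilon_N)$. Thus
$$R_N^\pi\ge R^{\rm rel}-\kappa/\sqrt N-C\big(\varepsilon/\sqrt N+\eta_N\big). \tag{17}$$

With ε=0, (16) and (17) prove (b) and the expansion in (a). Condition (A3) implies (A2) and excludes eigenvalues of Φ on the unit circle. So γ∈{1/2,∞}, and Theorem 1 shows that κ>0 exactly when γ=1/2.

For (c), the convex Lipschitz function $\bar h$ is a supremum of affine minorants with bounded slopes. By Lemma 7, these slopes lie in a d-dimensional space. Partition them into $O(\varepsilon^{-d})$ cells of diameter at most ε in the dual norm. From each nonempty cell, keep a minorant whose intercept is within ε of the supremum in that cell. Their maximum $\tilde h$ satisfies
$$\bar h(y)-\varepsilon(1+|y|)\le\tilde h(y)\le\bar h(y).$$
By (11) and Lemma 7, $\ell\cdot u+\tilde h(Qu)$ is coercive on $\{u\in\mathcal T:Mu=x\}$ when ε<δ. Its minimizers are ε-greedy, because |Qu|≤|u|. Now (16) and (17) prove (c). ∎

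## 8. Proof of Corollary 4

Almost every kernel is positive, which gives (A1) and (A4). It remains to verify (A3).

For each set E of coordinates, let U(E) consist of the vectors in U supported on E. There are finitely many such spaces. They do not depend on P, r or the budgets.

Call P *bad for E* if Q−M is injective on U(E), but Q−λM is not injective on its complexification for some |λ|=1. Let $\bar P$ be the kernel with all rows uniform. Replacing P by $\bar P+t(P-\bar P)$ multiplies the restriction of Q to U by t.

If Q−M is injective on U(E), then Q−λM fails to be injective for only finitely many λ, since some maximal minor is a nonzero polynomial. Hence each ray from $\bar P$ contains finitely many kernels that are bad for E. By polar coordinates, the bad kernels form a null set.

Fix a P that is not bad for any E. For each E on which Q−M is not injective, choose a nonzero $u_E\in U(E)$ with $Qu_E=Mu_E$. Its state–action part is nonzero, because that part determines the slacks. So for almost every r, all the numbers $r\cdot u_E$ are nonzero.

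For such an r and any budget, the support F cannot be one of these sets E. Otherwise $z^*\pm\varepsilon u_E$ would both be feasible for small ε, contradicting optimality. Hence Q−M is injective on U(F)=U₀. Since P is not bad for F, (A3) holds. ∎
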